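\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs,xspace,tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bl}{\mathrm{BL}}
\newcommand{\bricklay}{\textsc{brick-laying}\xspace}
\newcommand{\mmo}{\textsc{MMO}\xspace}
\newcommand{\define}{\coloneqq}

\title{A Short Proof that Brick-Laying is Majorization Minimax-Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible resources arrive in rounds, and in each round they must be divided among agents according to a basis of a discrete polymatroid. Deo-Campo Vuong \cite{Deo26} proved that the greedy \bricklay algorithm is \emph{majorization minimax-optimal} for this problem. It therefore has the best possible worst-case regret under every Schur-monotone objective.

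We give a short, elementary proof of the full theorem. The proof counts the resources placed at or below a given load level. One augmentation step bounds this count from below for \bricklay. An adversary that repeatedly discards the poorest agent bounds it from above for every algorithm. Both bounds are the same prefix sum of the hindsight optimum, and the theorem follows by induction on the level.
\end{abstract}

\section{Introduction}

When resources must be handed out as they arrive, the obvious way to pursue equity is to favor the agents who currently have the least. This rule is called \bricklay. The main theorem of \cite{Deo26} says that no online algorithm improves on it against an adaptive adversary. The theorem holds for every number of agents and resources, and for all Schur-monotone objectives at once. It allows arbitrary polymatroid constraints, so it covers online $b$-matching, batched matching, and load balancing through flow networks.

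The original proof converts an arbitrary instance into a nested one, transfers the hindsight optimum to the new instance one resource at a time, and then compares \bricklay with its competitor on nested instances. We show that the two algorithms can be compared directly, each on its own instance. The whole argument is in Section~\ref{sec:proofs}. It uses two textbook facts, each of which we reprove in a few lines in the appendix.

\subsection{Setting}

We use the model of \cite{Deo26}, with $n$ agents and $m$ resources. For a vector $\mbf{x}$, write $\mbf{x}(A)\define\sum_{i\in A}\mbf{x}(i)$, and let $\mbf{x}^\uparrow$ be $\mbf{x}$ sorted in non-decreasing order. The $i^{\text{th}}$ unit vector is $\chi_i$. A monotone submodular function $r:2^{[n]}\to\Z_{\ge0}$ with $r(\emptyset)=0$ defines the \textbf{discrete polymatroid}
\[
P\define\{\mbf{x}\in\Z_{\ge0}^n \mid \mbf{x}(A)\le r(A)\text{ for all }A\subseteq[n]\}.
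\]
Its rank is $r([n])$, and its bases are the $\mbf{x}\in P$ with $\mbf{x}([n])=r([n])$. For example, a single resource \emph{offered to} a nonempty set $N$ of agents is the polymatroid with $r(A)=\min(1,|A\cap N|)$. Its bases are the $\chi_i$ with $i\in N$.

In round $t$, the adversary reveals a polymatroid $P_t$ and the algorithm commits to a basis $\mbf{x}_t$ of it. The loads become $\bell_t\define\bell_{t-1}+\mbf{x}_t$, starting from $\bell_0\define\vec0$. Play ends when the ranks sum to $m$. Both sides see all earlier moves. An allocation strategy $\calA$ may be randomized, and $\calP_{n,m}$ is the set of deterministic adaptive adversarial strategies. When $\calA$ plays against $\calP\in\calP_{n,m}$, the final load vector is $\bell(\calA,\calP)$. The load vectors feasible in hindsight form the set
\[
H(\calA,\calP)\define\Big\{\sum\nolimits_t\mbf{y}_t \;\Big|\; \mbf{y}_t\text{ is a basis of }P_t\text{ for each }t\Big\}.
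\]

Fix $\alpha\ge0$. The \emph{$\alpha$-regret} of $\calA$ for a maximization objective $f$, or for a minimization objective $g$, is the supremum over $\calP\in\calP_{n,m}$ of
\[
\E\Big[\alpha\max_{\mbf{y}\in H(\calA,\calP)}f(\mbf{y})-f(\bell(\calA,\calP))\Big]
\quad\text{or}\quad
\E\Big[g(\bell(\calA,\calP))-\alpha\min_{\mbf{y}\in H(\calA,\calP)}g(\mbf{y})\Big],
\]
respectively.

\subsection{Majorization Minimax-Optimality}

Majorization compares the equity of two load vectors without choosing an objective.

\begin{definition}[Majorization]
Let $\mbf{u},\mbf{v}\in\Z_{\ge0}^n$ have equal sums. We write $\mbf{u}\preceq\mbf{v}$, and regard $\mbf{u}$ as the more equitable vector, if $\mbf{u}^\uparrow([k])\ge\mbf{v}^\uparrow([k])$ for all $k\in[n]$. We write $\mbf{u}\sim\mbf{v}$ if $\mbf{u}^\uparrow=\mbf{v}^\uparrow$. A function $f$ is Schur-concave if $\mbf{u}\preceq\mbf{v}$ implies $f(\mbf{u})\ge f(\mbf{v})$, and $g$ is Schur-convex if $-g$ is Schur-concave.
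\end{definition}

Picture each agent's load as a stack of bricks. The number of bricks at height at most $b$ is the $b$-matching objective
\[
W_b(\mbf{v})\define\sum_{i\in[n]}\min(b,\mbf{v}(i)).
\]
These counts determine the majorization order (see Appendix~\ref{app:maj}).

\begin{fact}[Threshold Characterization \cite{MOA11}]\label{fact:threshold}
If $\mbf{u},\mbf{v}\in\Z_{\ge0}^n$ have equal sums, then $\mbf{u}\preceq\mbf{v}$ if and only if $W_b(\mbf{u})\ge W_b(\mbf{v})$ for all $b\in\Z_{\ge0}$.
\end{fact}

Let $\opt(\calA,\calP)$ denote an element of $H(\calA,\calP)$ with $\opt(\calA,\calP)\preceq\mbf{y}$ for all $\mbf{y}\in H(\calA,\calP)$.

\begin{tcolorbox}
\begin{definition}[Majorization Minimax-Optimality \cite{BDK26a,Deo26}]
A deterministic allocation strategy $\calA$ is majorization minimax-optimal (\mmo) if, for each allocation strategy $\calA'$ and each $\calP\in\calP_{n,m}$, some $\calP'\in\calP_{n,m}$ satisfies, with probability $1$,
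\[
\bell(\calA,\calP)\preceq\bell(\calA',\calP')
\qquad\text{and}\qquad
\opt(\calA,\calP)\succeq\opt(\calA',\calP').
\]
\end{definition}
\end{tcolorbox}

\subsection{Brick-Laying}

\begin{definition}[Brick-Laying \cite{Deo26}]
In round $t$, \bricklay ($\bl$) picks a basis $\mbf{x}_t$ of $P_t$ such that $\bell_{t-1}+\mbf{x}_t\preceq\bell_{t-1}+\mbf{x}$ for every basis $\mbf{x}$ of $P_t$. Ties may be broken by any deterministic rule.
\end{definition}

Classical results show that $\bl$ and $\opt$ are well defined (see Appendix~\ref{app:bl}). Those results are needed only to state the theorem. Our proof uses just the following property of polymatroids (see Appendix~\ref{app:poly}).

\begin{fact}[Augmentation \cite{Edm70}]\label{fact:augment}
Let $P$ be a discrete polymatroid and let $\mbf{u}\in P$.
\begin{enumerate}
\item[(a)] If $\mbf{v}\in P$ and $\mbf{u}([n])<\mbf{v}([n])$, then $\mbf{u}+\chi_i\in P$ for some $i$ with $\mbf{u}(i)<\mbf{v}(i)$.
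\item[(b)] Some basis $\mbf{x}$ of $P$ satisfies $\mbf{x}\ge\mbf{u}$ coordinatewise.
\end{enumerate}
\end{fact}

\subsection{Main Result}

We prove Theorem 1 of \cite{Deo26} in the following form.

\begin{tcolorbox}
\begin{theorem}[Optimality of Brick-Laying]\label{thm:main}
For all $n,m$ and every $\calP\in\calP_{n,m}$, there is $\calP'\in\calP_{n,m}$ such that every play of every allocation strategy $\calA'$ against $\calP'$ satisfies
\[
\bell(\bl,\calP)\preceq\bell(\calA',\calP')
\qquad\text{and}\qquad
\opt(\bl,\calP)\sim\opt(\calA',\calP').
\]
In particular, \bricklay is \mmo.
\end{theorem}
\end{tcolorbox}

\begin{corollary}[Optimal Regret \cite{Deo26}]\label{cor:regret}
Fix $n$, $m$, and $\alpha\ge0$. For every Schur-concave maximization objective and every Schur-convex minimization objective, no allocation strategy has smaller $\alpha$-regret than \bricklay.
\end{corollary}

\noindent{\bf Discussion of Results:} Our contribution is the proof, which differs from that of \cite{Deo26} in three ways.
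\begin{itemize}
\item That proof handles polymatroids through an auxiliary matroid, bijective basis exchange, and Hall's theorem, and then composes bijections between bricks. Here one augmentation step suffices (Lemma~\ref{lem:greedy}).
\item That proof computes the loads of \bricklay on an intermediate nested instance and compares them with those of $\calA'$ through a recursion with floors. Here \bricklay is run only on the given instance. No loads are computed, and tie-breaking needs no attention.
\item The conclusion is slightly stronger than \mmo requires, because the hindsight optimum is preserved up to permutation. For divisible resources, this form of the statement appears in \cite{BDK26b}.
\end{itemize}

\subsection{Related Work}

Majorization-minimal bases of polymatroids are well understood offline \cite{FG86,Tam95,FM22}. Online, \cite{GMP05} gives approximate majorization guarantees for greedy load balancing.

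Both of our lemmas descend from online matching. Upper-triangular hard instances go back to \cite{KVV90}, and adversaries that withdraw lightly loaded agents appear in \cite{ANR95,KP00}. Lemma~\ref{lem:greedy} is a polymatroid version of the counting inequality in the analysis of \textsc{Balance} \cite{KP00,MSVV07}: if the optimum gives a resource to an agent who finishes at a low level, then the greedy algorithm placed that resource at a low level.

The closest works are the three on \mmo. Banerjee, Deo-Campo Vuong, and Kleinberg \cite{BDK26a} introduced the notion for water-filling with divisible resources, and \cite{Deo26} proved the indivisible theorem treated here. The recent paper \cite{BDK26b} streamlines the divisible analysis and extends it to polymatroids. It uses a closed form for water-filling on a triangular instance, transport plans, and Gale's demand theorem, followed by an induction over rounds to handle competing algorithms. Our adversary is not new. It is a nested response strategy in the sense of \cite{Deo26}, with phase lengths given by the sorted hindsight optimum as in \cite[Definition 7]{BDK26b}. Lemma~\ref{lem:greedy} does the job that the transport plans do there.

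All three papers first show that nested instances are worst for the greedy algorithm, and then that the greedy algorithm is best on nested instances. We replace both steps with one comparison of the counts $W_b$. The same comparison works for divisible resources (Appendix~\ref{app:div}).

\section{Proof Overview and an Illustrative Example}

The strategy $\calP'$ of Theorem~\ref{thm:main} is the following one, seeded by $\mbf{q}=\opt(\bl,\calP)^\uparrow$.

\begin{definition}[Elimination Strategy]
Let $\mbf{q}\in\Z_{\ge0}^n$ be non-decreasing with sum $m$. The elimination strategy seeded by $\mbf{q}$ starts with all agents active and runs phases $j=1,\dots,n$. In phase $j$, it offers $\mbf{q}(j)$ resources, one per round, to the set of active agents. It then deactivates an active agent $a_j$ of least load, breaking ties by index.
\end{definition}

Let $\bell$ be the final load of \bricklay against $\calP$, and let $\bell'$ be that of a competitor against $\calP'$. By Fact~\ref{fact:threshold}, we need $W_b(\bell')\le W_b(\bell)$ for all $b$. Raising the level from $b-1$ to $b$ adds one brick for each agent with load at least $b$. (These increments form the conjugate partition used in \cite{Deo26}.) So if \bricklay leaves $k$ agents below $b$, the competitor can gain ground at level $b$ only by leaving fewer than $k$ agents below $b$. In exactly this case, our two lemmas give
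\[
W_b(\bell')\le\mbf{q}([k])\le W_b(\bell).
\]
The competitor may therefore catch up, but it cannot pull ahead.

\subsection{Counting by Levels: a Semi-Matching Example}

Let $n=3$. Suppose $\calP$ offers four resources to everyone, and then two more to the most loaded agent alone. Up to permutation, \bricklay ends with $\bell=(1,1,4)$, while the hindsight optimum is $\mbf{q}=(2,2,2)$.

Against the elimination strategy, $a_1$ ends with load $0$ and $a_2$ ends with load at most $2$. The most equitable outcome for a competitor is thus $\bell'=(0,2,4)$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Level $b$ & 1 & 2 & 3 & 4\\
\midrule
Agents below $b$ in $\bell$ & 0 & 2 & 2 & 2\\
Agents below $b$ in $\bell'$ & 1 & 1 & 2 & 2\\
$W_b(\bell)$ & 3 & 4 & 5 & 6\\
$W_b(\bell')$ & 2 & 4 & 5 & 6\\
\bottomrule
\end{tabular}
\end{center}
The competitor gains ground only at $b=2$. There $k=2$ and $\mbf{q}([2])=4$, so both bounds are tight.

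\section{Majorization Minimax-Optimality: Formal Proofs}\label{sec:proofs}

We first bound the count from below for \bricklay.

\begin{lemma}[Brick-Laying Bound]\label{lem:greedy}
Let $\bell=\bell(\bl,\calP)$, let $b\in\Z_{\ge0}$, and let $S=\{i\mid\bell(i)<b\}$. Then $W_b(\bell)\ge\mbf{y}(S)$ for every $\mbf{y}\in H(\bl,\calP)$.
\end{lemma}

\begin{proof}
Write $\mbf{y}=\sum_t\mbf{y}_t$, where $\mbf{y}_t$ is a basis of $P_t$. It suffices to show that $W_b(\bell_t)-W_b(\bell_{t-1})\ge\mbf{y}_t(S)$ in each round $t$. Let $\mbf{u}$ record the bricks laid in round $t$ at height at most $b$:
\[
\mbf{u}(i)\define\min(b,\bell_t(i))-\min(b,\bell_{t-1}(i)).
\]
Then $\vec0\le\mbf{u}\le\mbf{x}_t$, so $\mbf{u}\in P_t$. Also, $W_b(\bell_t)=W_b(\bell_{t-1}+\mbf{u})=W_b(\bell_{t-1})+\mbf{u}([n])$.

Suppose that $\mbf{u}([n])<\mbf{y}_t(S)$. Apply Fact~\ref{fact:augment}, taking $\mbf{v}\in P_t$ equal to $\mbf{y}_t$ on $S$ and zero elsewhere. Part (a) gives $i\in S$ with $\mbf{u}+\chi_i\in P_t$, and part (b) gives a basis $\mbf{x}\ge\mbf{u}+\chi_i$. Since $\bell_{t-1}(i)+\mbf{u}(i)\le\bell(i)<b$,
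\[
W_b(\bell_{t-1}+\mbf{x})\ge W_b(\bell_{t-1}+\mbf{u}+\chi_i)>W_b(\bell_{t-1}+\mbf{u})=W_b(\bell_t).
\]
By Fact~\ref{fact:threshold}, this contradicts $\bell_t\preceq\bell_{t-1}+\mbf{x}$.
\end{proof}

Next we bound the count from above for an arbitrary algorithm.

\begin{lemma}[Elimination Bound]\label{lem:elim}
Let $\bell'$ be the final load in any play against the elimination strategy seeded by $\mbf{q}$. Let $b\in\Z_{\ge0}$ and $k\in[n]$. If fewer than $k$ agents have $\bell'(i)<b$, then $W_b(\bell')\le\mbf{q}([k])$.
\end{lemma}

\begin{proof}
Some $j\le k$ has $\bell'(a_j)\ge b$. At the end of phase $j$, agent $a_j$ already had its final load and was a least loaded active agent. So every active agent then had load at least $b$, and no later resource increases $W_b$. Each resource in the first $j$ phases increases $W_b$ by at most one. Hence $W_b(\bell')\le\mbf{q}([j])\le\mbf{q}([k])$.
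\end{proof}

\subsection{Optimality of Brick-Laying}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bell=\bell(\bl,\calP)$ and $\mbf{y}=\opt(\bl,\calP)$. Let $\calP'\in\calP_{n,m}$ be the elimination strategy seeded by $\mbf{q}=\mbf{y}^\uparrow$. Fix any play of any $\calA'$ against $\calP'$, and let $\bell'$ be its final load.

We first compare the hindsight optima. Giving all of phase $j$ to $a_j$, for each $j$, is feasible and yields a permutation of $\mbf{q}$. Agents $a_1,\dots,a_k$ are offered nothing after phase $k$, so every $\mbf{z}\in H(\calA',\calP')$ has $\mbf{z}^\uparrow([k])\le\mbf{z}(\{a_1,\dots,a_k\})\le\mbf{q}([k])$ for all $k$. That is, $\mbf{q}\preceq\mbf{z}$. Therefore $\opt(\calA',\calP')\sim\mbf{q}\sim\mbf{y}$.

We now prove $W_b(\bell')\le W_b(\bell)$ by induction on $b$. By Fact~\ref{fact:threshold}, this gives $\bell\preceq\bell'$. Both sides vanish at $b=0$. For $b\ge1$, let $S=\{i\mid\bell(i)<b\}$, let $k=|S|$, and let $k'=|\{i\mid\bell'(i)<b\}|$. If $k'\ge k$, the inductive hypothesis gives
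\[
W_b(\bell')=W_{b-1}(\bell')+n-k'\le W_{b-1}(\bell)+n-k=W_b(\bell).
\]
If $k'<k$, then
\begin{equation}\label{eq:chain}
W_b(\bell')\le\mbf{y}^\uparrow([k])\le\mbf{y}(S)\le W_b(\bell).
\end{equation}
The three inequalities follow from Lemma~\ref{lem:elim}, from $|S|=k$, and from Lemma~\ref{lem:greedy}, in that order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regret}]
A Schur-concave $f$ attains its hindsight maximum at $\opt$. Given $\calP$, take $\calP'$ from Theorem~\ref{thm:main}. Every play of any $\calA'$ against $\calP'$ satisfies
\[
\alpha f(\opt(\bl,\calP))-f(\bell(\bl,\calP))\le\alpha f(\opt(\calA',\calP'))-f(\bell(\calA',\calP')).
\]
The expectation of the right side is at most the $\alpha$-regret of $\calA'$. Now take the supremum over $\calP$. For Schur-convex $g$, apply the same argument to $f=-g$.
\end{proof}

\appendix

\section{Majorization and Thresholds}\label{app:maj}

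\begin{proof}[Proof of Fact~\ref{fact:threshold}]
For $0\le k\le n$ and $b\ge0$, we have $W_b(\mbf{v})\le\mbf{v}^\uparrow([k])+(n-k)b$. Equality holds when $k$ is the number of entries below $b$. It also holds when $k\ge1$ and $b=\mbf{v}^\uparrow(k)$. Hence
\[
W_b(\mbf{v})=\min_{0\le k\le n}\big\{\mbf{v}^\uparrow([k])+(n-k)b\big\}
\qquad\text{and}\qquad
\mbf{v}^\uparrow([k])=\max_{b\in\Z_{\ge0}}\big\{W_b(\mbf{v})-(n-k)b\big\}.
\]
The first identity gives the forward implication, and the second gives the converse.
\end{proof}

\section{Polymatroid Augmentation}\label{app:poly}

\begin{proof}[Proof of Fact~\ref{fact:augment}]
Call a set $A$ tight if $\mbf{u}(A)=r(A)$. The empty set is tight. If $A$ and $B$ are tight, then so is $A\cup B$, because
\[
\mbf{u}(A\cup B)=r(A)+r(B)-\mbf{u}(A\cap B)\ge r(A)+r(B)-r(A\cap B)\ge r(A\cup B).
\]
Thus the union $T$ of all tight sets is tight. By integrality, $\mbf{u}+\chi_i\in P$ for every $i\notin T$.

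For (a), we have $\mbf{v}(T)\le r(T)=\mbf{u}(T)$, so some $i\notin T$ has $\mbf{u}(i)<\mbf{v}(i)$. For (b), increase $\mbf{u}$ to a maximal element of $P$. For that element $T=[n]$, so it is a basis.
\end{proof}

\section{Brick-Laying and the Hindsight Optimum are Well Defined}\label{app:bl}

\begin{fact}[Majorization-Minimal Bases \cite{FG86,Tam95}]\label{fact:exist}
For every discrete polymatroid $P$ and every $\bell\in\Z_{\ge0}^n$, some basis $\mbf{x}$ satisfies $\bell+\mbf{x}\preceq\bell+\mbf{x}'$ for all bases $\mbf{x}'$.
\end{fact}

\begin{proof}
Start from $\mbf{u}=\vec0$, and call $i$ addable if $\mbf{u}+\chi_i\in P$. Repeatedly add $\chi_i$ to $\mbf{u}$ for an addable $i$ of least load $\bell(i)+\mbf{u}(i)$. By Fact~\ref{fact:augment}(b), the process ends at a basis $\mbf{x}$.

Fix $b$, and let $\mbf{u}$ be the first iterate at which no addable agent has load below $b$. Then $W_b(\bell+\mbf{x})\ge W_b(\bell)+\mbf{u}([n])$. Given a basis $\mbf{x}'$, set $\mbf{v}(i)=\min(b,\bell(i)+\mbf{x}'(i))-\min(b,\bell(i))$. Then $\mbf{v}\in P$ and $W_b(\bell+\mbf{x}')=W_b(\bell)+\mbf{v}([n])$. Any $i$ with $\mbf{u}(i)<\mbf{v}(i)$ has $\bell(i)+\mbf{u}(i)<b$, so it is not addable. Fact~\ref{fact:augment}(a) now gives $\mbf{u}([n])\ge\mbf{v}([n])$, and Fact~\ref{fact:threshold} completes the proof.
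\end{proof}

This shows that $\bl$ is well defined. For $\opt$, we use the polymatroid sum theorem \cite[Chapters 44 and 46]{Sch03}, as \cite{Deo26} does. It states that if discrete polymatroids $P_t$ have rank functions $r_t$, then the sums of one basis from each $P_t$ are exactly the bases of the discrete polymatroid with rank function $\sum_t r_t$. Apply Fact~\ref{fact:exist} to that polymatroid with $\bell=\vec0$.

\section{Divisible Resources}\label{app:div}

This appendix is not needed for Theorem~\ref{thm:main}. Allow ranks, allocations, and levels to be real, and let the algorithm again pick a majorization-minimal basis in each round. This is water-filling. The conclusion of Theorem~\ref{thm:main} still holds, which recovers \cite[Theorem 1]{BDK26b}.

Fact~\ref{fact:threshold} holds with real $b$ by the same proof. In Fact~\ref{fact:augment} and Lemma~\ref{lem:greedy}, replace $\chi_i$ by $\varepsilon\chi_i$ for a small $\varepsilon>0$. Maximal elements of $P$ exist by compactness. Phase $j$ of the elimination strategy offers a divisible quantity $\mbf{q}(j)$, which raises $W_b$ by at most $\mbf{q}(j)$. So Lemma~\ref{lem:elim} and the comparison of hindsight optima are unchanged.

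It remains to replace the induction. The function $D(b)=W_b(\bell')-W_b(\bell)$ is continuous and piecewise linear, and it vanishes at $b=0$ and for all large $b$. Suppose it is positive somewhere, and let $b>0$ be its least maximizer. The left derivative of $D$ at $b$ is positive and equals $k-k'$. Hence $k'<k$, and \eqref{eq:chain} gives $D(b)\le0$, a contradiction.

\section{AI Disclosure}

This paper, including its proofs, was written by Claude, an AI system.

\end{document}
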